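# A short proof of the threshold theorem for the fractional $(p,q)$-Laplace operator with two parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $0<s_2<s_1<1<q<p<\infty$ and a bounded Lipschitz open set $\Omega\subset\mathbb R^d$, consider
$$(-\Delta)^{s_1}_pu+(-\Delta)^{s_2}_qu=\alpha|u|^{p-2}u+\beta|u|^{q-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^d\setminus\Omega .$$
Biswas and Sk showed that a continuous curve in the $(\alpha,\beta)$-plane separates existence from non-existence of positive solutions. We derive their theorem from two applications of the direct method and two test functions. No regularity of solutions, mountain pass theorem or Nehari manifold is used. We also settle the borderline point of the curve and correct one statement about solutions on it. Finally, an independent barrier argument shows that the first eigenfunctions of the two operators are linearly independent for all $s_2<s_1$.

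## 1. Introduction and Main Results

We study positive solutions of
$$(-\Delta)^{s_1}_pu+(-\Delta)^{s_2}_qu=\alpha|u|^{p-2}u+\beta|u|^{q-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^d\setminus\Omega. \tag{EV}$$
Throughout, $0<s_2<s_1<1<q<p<\infty$, the parameters $\alpha,\beta$ are real, and $\Omega\subset\mathbb R^d$ is a bounded Lipschitz open set. With $J_r(t):=|t|^{r-2}t$, the operators are
$$(-\Delta)^s_ru(x):=2\,\mathrm{P.V.}\int_{\mathbb R^d}\frac{J_r(u(x)-u(y))}{|x-y|^{d+sr}}\,dy .$$

For the local operator $-\Delta_p-\Delta_q$, Bobkov and Tanaka [2] constructed a threshold curve for the existence of positive solutions, and they refined the picture in [3, 4, 5]. In the nonlocal case, Nguyen and Vo [15] treated a weighted problem with one parameter. Biswas and Sk [1] obtained the threshold curve for (EV). Their main theorem [1, Theorem 1.6] states that this curve separates existence from non-existence.

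The description of the plane in [1] relies on Moser iteration, a logarithmic estimate, the existence theorem of [15], the mountain pass theorem, two minimizations on the Nehari manifold, sub- and supersolutions, and four Picone inequalities. The present paper has two aims.

**(a)** We give a short proof of the threshold theorem and of the properties of the curve. From [1, 2] we keep the plan of using solutions as supersolutions and Picone's inequality as an obstruction. Three changes remove most of the work.

- One maximization over a weakly compact set replaces the mountain pass argument and both Nehari arguments.
- The truncation argument needs only a supersolution that is positive almost everywhere. No $L^\infty$ bound or local lower bound is required. Together with the first change, it also replaces [15].
- One test function gives both the strong maximum principle and the finiteness of the curve.

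From the literature we use only basic facts on fractional Sobolev spaces and on the first eigenpair of a single operator.

**(b)** Let $\phi_p,\phi_q$ be the first Dirichlet eigenfunctions of $(-\Delta)^{s_1}_p$ and $(-\Delta)^{s_2}_q$, with eigenvalues $\lambda_p,\lambda_q$. The shape of the curve depends on the condition
$$\phi_p\text{ and }\phi_q\text{ are linearly independent.}\tag{LI}$$
In [1, Theorem 1.9], (LI) is treated by blow-up under the restriction $s_1p'/q'<s_2$, where $r'=r/(r-1)$. We prove that it always holds. Part (a) does not use this result.

Let $W^{s,r}_0(\Omega)$ consist of the functions in $W^{s,r}(\mathbb R^d)$ that vanish a.e. outside $\Omega$, and put $X:=W_0^{s_1,p}(\Omega)$. Write
$$Du:=u(x)-u(y),\qquad d\mu_p:=\frac{dx\,dy}{|x-y|^{d+s_1p}},\qquad d\mu_q:=\frac{dx\,dy}{|x-y|^{d+s_2q}} .$$
For $r\in\{p,q\}$ set
$$\mathcal E_r(u,\psi):=\iint_{\mathbb R^d\times\mathbb R^d} J_r(Du)\,D\psi\,d\mu_r,\qquad [u]_r^r:=\mathcal E_r(u,u).$$

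**Definition 1.1.** Let $f(t):=\alpha t^{p-1}+\beta t^{q-1}$. A nonnegative $u\in X$ is a *solution* of (EV) if
$$\mathcal E_p(u,\psi)+\mathcal E_q(u,\psi)=\int_\Omega f(u)\psi\qquad\text{for all }\psi\in X .$$
It is *positive* if $u>0$ a.e. in $\Omega$. We denote by $\mathcal S$ the set of $(\alpha,\beta)$ for which a positive solution exists.

The first statement is [1, Theorem 1.2].

**Theorem 1.2.** *Let $\mathcal R:=\{\alpha>\lambda_p,\ \beta<\lambda_q\}\cup\{\alpha<\lambda_p,\ \beta>\lambda_q\}$. Then $\mathcal R\subset\mathcal S$. If (LI) fails, then $\mathcal S=\mathcal R\cup\{(\lambda_p,\lambda_q)\}$.*

**Definition 1.3** (Threshold curve). For $\theta\in\mathbb R$ let
$$\lambda^*(\theta):=\sup\{\lambda:(\lambda+\theta,\lambda)\in\mathcal S\},\qquad \mathcal C(\theta):=(\lambda^*(\theta)+\theta,\lambda^*(\theta)).$$
Also let
$$\alpha^*:=\frac{[\phi_q]_p^p}{\|\phi_q\|_p^p}\in[\lambda_p,\infty],\qquad \theta^*:=\lambda_p-\lambda_q,\qquad\theta^*_+:=\alpha^*-\lambda_q .$$
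Since $\lambda_p$ is simple, (LI) is equivalent to $\alpha^*>\lambda_p$, that is, to $\theta^*<\theta^*_+$.

The next proposition contains all of [1, Proposition 1.5].

**Proposition 1.4.**

1. *For every $\theta$, $\max\{\lambda_q,\lambda_p-\theta\}\le\lambda^*(\theta)<\infty$.*
2. *We have $\lambda^*(\theta)>\lambda_q$ if and only if $\theta<\theta^*_+$. In particular, $\mathcal C(\theta^*)\in(\lambda_p,\infty)\times(\lambda_q,\infty)$ if and only if (LI) holds.*
3. *The function $\lambda^*(\theta)$ is nonincreasing and $\lambda^*(\theta)+\theta$ is nondecreasing. Hence $\lambda^*$ is $1$-Lipschitz.*

We now state the main theorem. Its proof uses neither (LI) nor $\alpha^*<\infty$, both of which are assumed in [1, Theorem 1.6].

**Theorem 1.5** (Threshold theorem). *Let $\alpha,\beta\in\mathbb R$ and $\theta=\alpha-\beta$.*

1. *If $\lambda_q<\beta<\lambda^*(\theta)$, then (EV) has a positive solution.*
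2. *If $\alpha>\lambda_p$ and $\beta<\lambda^*(\theta)$, then (EV) has a positive solution.*
3. *If $\beta>\lambda^*(\theta)$, then (EV) has no positive solution.*

On the curve itself we have the following.

**Theorem 1.6.**

1. *If $\theta<\theta^*_+$ and $\lambda^*(\theta)+\theta>\lambda_p$, then $\mathcal C(\theta)\in\mathcal S$. This covers every $\theta\in[\theta^*,\theta_+^*)$.*
2. *If $\theta>\theta^*_+$, or if $\theta=\theta^*_+$ and (LI) holds, then $\mathcal C(\theta)\notin\mathcal S$.*

The case $\theta=\theta_+^*$ was left open in [1]. Part 1 appears in [1, Theorem 1.7] without the hypothesis $\lambda^*(\theta)+\theta>\lambda_p$. That hypothesis is present in the local result of [2], and Remark 6.2 shows that it cannot be dropped.

**Theorem 1.7.** *Condition (LI) holds.*

Section 2 collects preliminaries. Section 3 proves Theorem 1.7 and is not used afterwards. Section 4 contains the maximum principle, and Section 5 the two existence arguments. The remaining results are deduced in Section 6.

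## 2. Preliminaries

**Notation.**

- $\|\cdot\|_r$ is the norm of $L^r(\Omega)$, and $t^\pm:=\max\{\pm t,0\}$.
- $B_R$ is the ball of radius $R$ about the origin.
- $H_\alpha(u):=[u]_p^p-\alpha\|u\|_p^p$ and $G_\beta(u):=[u]_q^q-\beta\|u\|_q^q$.
- $c$ and $C$ are positive constants that may change from line to line.

### 2.1. The first eigenpair

The space $X$, normed by $[\cdot]_p$, is reflexive and embeds compactly in $L^p(\Omega)$ [7]. By Hölder's inequality it embeds continuously in $W_0^{s_2,q}(\Omega)$. Moreover, $C_c^\infty(\Omega)$ is dense in $W_0^{s_2,q}(\Omega)$ [10].

For $r\in\{p,q\}$, the following facts hold in the corresponding space $W_0^{s,r}(\Omega)$; see [7, 8, 11].

- $\lambda_r=\min_{u\ne0}[u]_r^r/\|u\|_r^r>0$, and the minimizers are the nonzero multiples of $\phi_r$.
- $\phi_r$ is bounded and positive a.e. in $\Omega$, and $\mathcal E_r(\phi_r,\psi)=\lambda_r\int_\Omega\phi_r^{r-1}\psi$ for all $\psi$. We normalize $\|\phi_r\|_\infty=1$.
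- No eigenvalue other than $\lambda_r$ has a nonnegative eigenfunction.

Taking the absolute value of a smooth approximation of $\phi_q$, we get:
$$\text{if }\beta>\lambda_q,\text{ there is a bounded }v\in X\text{ with }v\ge0\text{ and }G_\beta(v)<0.\tag{2.1}$$

### 2.2. Elementary inequalities

If $u,v\in X$, and $F$ is Lipschitz on the range of $(u,v)$ with $F(0,0)=0$, then $F(u,v)\in X$. In particular, $v^a(u+\varepsilon)^{-b}\in X$ when $u,v\ge0$, $v$ is bounded, $a\ge1$, $b\ge 0$ and $\varepsilon>0$. We use this without further comment.

Since $J_r$ is strictly increasing,
$$\big(J_r(Du)-J_r(Dw)\big)\,D\big((u-w)^+\big)>0\quad\text{whenever }D\big((u-w)^+\big)\neq0.\tag{2.2}$$

Part 1 of the next lemma is the discrete Picone inequality [6]. Part 2 is the discrete form [12] of an inequality of Il'yasov [14]. We include short proofs.

**Lemma 2.1.** *Let $r>1$ and $\kappa>0$. Suppose $U>0$ and $v\ge0$ at the points $x,y$, and put $z=v/U$. Then:*

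1. *$J_r(DU)\,D(vz^{r-1})\le|Dv|^r$, with equality only if $z(x)=z(y)$;*
2. *$J_r(DU)\,D(vz^{r-1+\kappa})\le J_r(Dv)\,D(vz^\kappa)$.*

*Proof.* 1. The case $DU=0$ is clear, so by symmetry let $DU>0$. Apply the strictly convex function $|t|^r$ to the convex combination
$$z(x)=\frac{U(y)}{U(x)}\,z(y)+\frac{DU}{U(x)}\cdot\frac{Dv}{DU}.$$
This gives $D(Uz^r)\le|Dv|^r/(DU)^{r-1}$, with the stated equality case.

2\. By symmetry let $z(x)\ge z(y)$. For $\xi\in\{x,y\}$ put
$$A(\xi):=v(\xi)\big(J_r(Dv)-z(\xi)^{r-1}J_r(DU)\big).$$
Since $Dv\ge z(x)DU$, we have $A(x)\ge0$. Part 1 says $A(x)\ge A(y)$. Hence $z(x)^\kappa A(x)\ge z(y)^\kappa A(y)$, which is the claim. ∎

## 3. Linear independence of the first eigenfunctions

We show that $\phi_p$ and $\phi_q$ decay at different rates at a boundary point that has a tangent plane. Two further published facts are used, in this section only.

- The function $(x_d^+)^s$ satisfies $(-\Delta)^s_r(x_d^+)^s=0$ pointwise in $\{x_d>0\}$ [13, Lemmas 3.1 and 3.2].
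- By the weak Harnack inequality [9, 13], $\phi_q$ has positive essential infimum on every compact subset of $\Omega$.

Our barriers are powers of $\rho_\delta(x):=(x_d+\delta|x|)^+$. Similar conical barriers are used for linear operators by Ros-Oton and Serra [17]. For finer boundary estimates in flat domains, see Nyström [16] and the work of Byun, Kim and Song discussed there.

**Lemma 3.1.** *Let $0<s<1<r$ and $0<\gamma<sr'$, with $\gamma\ne s$. If $|\delta|$ is small, then*
$$(s-\gamma)\,(-\Delta)^s_r\rho_\delta^\gamma\ge c\,\rho_\delta^{\gamma(r-1)-sr}\quad\text{in }\{\rho_\delta>0\},$$
*and the principal value converges locally uniformly there.*

*Proof.* Let $|\delta|\le\frac12$. By homogeneity it suffices to consider points with $\rho_\delta(x)=1$. Then $|x|\ge\frac23$, and
$$W(h):=\rho_\delta(x+h)^\gamma=\big((1+h_d+\delta(|x+h|-|x|))^+\big)^\gamma .$$
For $|h|\le\frac13$ we have $1-W(h)=\xi\cdot h+O(|h|^2)$ uniformly in $x$ and $\delta$, where $\gamma/2\le|\xi|\le3\gamma/2$. Therefore
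$$|J_r(1-W(h))-J_r(\xi\cdot h)|\le C\big(|h|^{r-2}+|\xi\cdot h|^{r-2}\big)|h|^2 .$$
The function $J_r(\xi\cdot h)$ is odd in $h$, and $r-2>-1$. So the principal value converges uniformly, and the region $|h|<\varepsilon$ contributes $O(\varepsilon^{r(1-s)})$.

On $|h|\ge\varepsilon$ we use $W(h)\le(1+2|h|)^\gamma$ and dominated convergence. It follows that, as $\delta\to0$, $(-\Delta)^s_r\rho_\delta^\gamma(x)$ tends, uniformly in $x$, to
$$k(\gamma):=2\,\mathrm{P.V.}\int_{\mathbb R^d} J_r\big(1-((1+h_d)^+)^\gamma\big)\,|h|^{-d-sr}\,dh .$$
By Bernoulli's inequality, $1-t^\gamma-\frac\gamma s(1-t^s)$ has the sign of $s-\gamma$ for all $t\geq0$, $t\ne1$. Since $k(s)=0$, the number $k(\gamma)$ has this sign too. ∎

**Proof of Theorem 1.7.** Choose $s_2<\gamma_2<\gamma_1<s_1$ with $\gamma_2<s_2q'$. Fix $\delta\in(0,\frac12]$ so that Lemma 3.1 applies to $\rho_\delta^{\gamma_1}$ with $(s_1,p)$ and to $\rho_{-\delta}^{\gamma_2}$ with $(s_2,q)$.

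By Rademacher's theorem, $\partial\Omega$ has a tangent plane at some point. After a rigid motion there is thus $R_0>0$ such that, for $0<|x|\le R_0$,
$$x_d\ge\tfrac\delta2|x|\ \Longrightarrow\ x\in\Omega\ \Longrightarrow\ x_d\ge-\tfrac\delta2|x|.\tag{3.1}$$
For $0<\tau<1$ put
$$w_\tau(x):=\rho_\delta(x+\tau e_d)^{\gamma_1}+\mathbf 1_{\{|x|\ge R_0\}},\qquad \underline w:=\rho_{-\delta}^{\gamma_2}\,\mathbf 1_{B_{R_0}} .$$
The modifications outside $B_{R_0}$ change the operators in $B_{R_0/2}$ by a uniformly bounded amount. The exponent $\gamma(r-1)-sr$ in Lemma 3.1 is negative. Hence, for some small $R<R_0/2$ and all $\tau<R$,
$$(-\Delta)^{s_1}_pw_\tau\ge1\ \text{ in }\overline B_R\cap\{w_\tau>0\},\qquad(-\Delta)_q^{s_2}\underline w\le0\ \text{ in }\overline B_R\cap\{\underline w>0\}.$$
Each inequality may be tested with any nonnegative $\psi$ of finite energy that has compact support in the indicated set. Indeed, the barrier is smooth near that support and has an integrable tail, so the double integral converges absolutely. One then symmetrizes over $|x-y|>\varepsilon$ and lets $\varepsilon\to0$.

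**Step 1: upper bound.** By (3.1), $\rho_\delta(x+\tau e_d)\ge\frac12(\delta|x|+\tau)$ on $\overline{\Omega\cap B_{R_0}}$. Choose $M$, independent of $\tau$, with $M^{p-1}\ge\lambda_p$ and $Mw_\tau\ge1$ in $\Omega\setminus B_R$.

Then $\psi:=(\phi_p-Mw_\tau)^+$ vanishes outside $\Omega\cap B_R$, and $w_\tau$ is positive and smooth near the closure of this set. So $\psi\in X$, and
$$\mathcal E_p(\phi_p,\psi)\le\lambda_p\int_\Omega\psi\le\mathcal E_p(Mw_\tau,\psi).$$
By (2.2), $\psi=0$. Letting $\tau\to0$ gives $\phi_p\le M(2|x|)^{\gamma_1}$ a.e. in $B_R$.

**Step 2: lower bound.** The set $\{R\le|x|\le R_0,\ x_d\ge\delta|x|\}$ is a compact subset of $\Omega$. Hence $m\underline w\le\phi_q$ outside $B_R$ for some $m>0$.

For $\tau>0$, the function $\psi:=(m\underline w-\tau-\phi_q)^+$ is supported in the compact set $\overline B_R\cap\{m\underline w\ge\tau\}\subset\Omega$. Therefore
$$\mathcal E_q(m\underline w-\tau,\psi)\le0\le\mathcal E_q(\phi_q,\psi),$$
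and again $\psi=0$. Letting $\tau\to0$ gives $\phi_q\ge m(|x|/4)^{\gamma_2}$ a.e. in $B_R\cap\{x_d>\frac34|x|\}$.

Since $\gamma_2<\gamma_1$, the ratio $\phi_q/\phi_p$ is essentially unbounded. ∎

## 4. Maximum principle and a bound on the parameters

The first lemma exploits the interaction of every point of $\Omega$ with a set where $u$ is large. Using nonlocality in this way is a familiar idea; see for instance [13].

**Lemma 4.1.** *Let $0\le u\in X\setminus\{0\}$. There is a constant $C_u$ such that every measurable $\psi:\mathbb R^d\to[0,\infty)$ with $u^{p-1}\psi\le1$ satisfies*
$$\int_\Omega\psi\le C_u\Big(1+\iint\big(J_p(Du)D\psi\big)^-\,d\mu_p\Big).$$

*Proof.* Choose $\delta>0$ such that $E:=\{x\in\Omega:u(x)>2\delta\}$ has positive measure. For $(x,y)\in E\times\Omega$,
$$\big(J_p(Du)D\psi\big)^-\ge\delta^{p-1}\psi(y)-1 .$$
Indeed, if $u(y)\ge\delta$, the right side is nonpositive. Otherwise $\delta<Du\le u(x)$, and we use $u(x)^{p-1}\psi(x)\le1$. Now integrate over $E\times\Omega$, where the kernel of $\mu_p$ is bounded below. ∎

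The test function in the next proof is the one used in [1, 2] to bound $\lambda^*$. It yields positivity as well.

**Proposition 4.2.** *There is a constant $\Lambda$, independent of $\alpha$ and $\beta$, with the following property. If $u\ge0$ is a nonzero solution of (EV), then $u>0$ a.e. in $\Omega$ and $\min\{\alpha,\beta\}\le\Lambda$.*

*Proof.* Let $v:=\min\{1,\operatorname{dist}(\cdot,\mathbb R^d\setminus\Omega)\}\in X$. For $\varepsilon>0$ put
$$U:=u+\varepsilon,\qquad g(t):=\frac1{t^{p-1}+t^{q-1}},\qquad\psi:=v^pg(U)\in X.$$
Let $m:=p/(q-1)>1$ and $C_0:=pm^{p-1}$. We claim that
$$P_r:=C_0|Dv|^r-J_r(Du)D\psi\ge0\qquad(r=p,q).\tag{4.1}$$

By symmetry, only the case $Du>0$, $D\psi>0$ needs proof. Since $t^{q-1}g(t)$ decreases, we then have $D(v^pU^{1-q})>0$. Thus
$$\frac{U(y)}{U(x)}>\Big(\frac{v(y)}{v(x)}\Big)^m\ge1-m\frac{Dv}{v(x)},\qquad\text{so}\qquad0<Du\le m\,U(x)\frac{Dv}{v(x)} .$$
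Since $g$ decreases, $D\psi\le g(U(x))\,p\,v(x)^{p-1}Dv$. Combining these bounds with $U^{r-1}g(U)\le1$ and $v\le1$ proves (4.1).

Testing (EV) with $\psi$ gives
$$\int_\Omega f(u)\psi+\iint P_p\,d\mu_p+\iint P_q\,d\mu_q=C_0\big([v]_p^p+[v]_q^q\big).\tag{4.2}$$
Here $|f(u)\psi|\le|\alpha|+|\beta|$ and $P_p\ge(J_p(Du)D\psi)^-$. By Lemma 4.1, $\int_\Omega\psi$ stays bounded as $\varepsilon\to0$. But $\psi=v^pg(\varepsilon)\to\infty$ on $\Omega\cap\{u=0\}$, so this set is null.

Finally, $f(u)g(u)$ is a convex combination of $\alpha$ and $\beta$. Dropping the double integrals in (4.2) and letting $\varepsilon\to0$ gives $\min\{\alpha,\beta\}\|v\|_p^p\le C_0([v]_p^p+[v]_q^q)$. ∎

## 5. Variational framework

### 5.1. A homogeneous quotient

For $\alpha>\lambda_p$, the set
$$K_\alpha:=\{u\in X:\|u\|_p=1,\ [u]_p^p\le\alpha\}$$
is nonempty and weakly sequentially compact. Hence the number
$$\beta^\star(\alpha):=\min_{u\in K_\alpha}\frac{[u]_q^q}{\|u\|_q^q}\ \ge\lambda_q,$$
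introduced in [3], is attained. If $\alpha<\alpha^*$, no multiple of $\phi_q$ lies in $K_\alpha$. Therefore
$$\beta^\star(\alpha)>\lambda_q\quad\text{for }\lambda_p<\alpha<\alpha^*.\tag{5.1}$$

Up to a constant factor, the quotient below is a power of Pohozaev's fibered functional; see [5, Section 2]. Written this way, it extends by zero to the points of $K_\alpha$ where $H_\alpha=0$, so no analysis of minimizing sequences is needed.

**Proposition 5.1.** *If $\alpha>\lambda_p$ and $\beta<\beta^\star(\alpha)$, then $(\alpha,\beta)\in\mathcal S$.*

*Proof.* On $K_\alpha$, the functional $-H_\alpha$ is nonnegative and weakly upper semicontinuous, while $G_\beta$ is positive and weakly lower semicontinuous. Hence
$$Q:=\frac{-H_\alpha}{G_\beta^{\,p/q}}$$
attains its maximum over $K_\alpha$ at some $u$. The maximum is positive because $H_\alpha(\phi_p)<0$. Replacing $u$ by $|u|$, we may assume $u\ge0$.

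Since $Q$ is $0$-homogeneous, every positive multiple of $u$ maximizes $Q$ on the open cone $\{H_\alpha<0\}$. As $p\ne q$, we can rescale $u$ so that $-H_\alpha(u)=G_\beta(u)$. Then $(\log Q)'(u)=0$ reads
$$\tfrac1pH_\alpha'(u)+\tfrac1qG_\beta'(u)=0,$$
which is (EV). By Proposition 4.2, $u$ is positive. ∎

### 5.2. Truncation by a supersolution

**Proposition 5.2.** *Let $\beta>\lambda_q$. Then $(\alpha,\beta)\in\mathcal S$ in each of the following cases:*

*(a) $\alpha<\lambda_p$;*

*(b) $(\alpha',\beta')\in\mathcal S$ for some $\alpha'\ge\alpha$ and $\beta'\ge\beta$.*

*Proof.* In case (a) let $w\equiv\infty$. In case (b) let $w$ be a positive solution for $(\alpha',\beta')$. Define
$$F(x,t):=\int_0^{t^+}f(\min\{\tau,w(x)\})\,d\tau,\qquad I(u):=\frac{[u]_p^p}p+\frac{[u]_q^q}q-\int_\Omega F(x,u).$$
Since $|\partial_tF|\le|\alpha||t|^{p-1}+\beta|t|^{q-1}$, the functional $I$ is $C^1$ and weakly sequentially lower semicontinuous on $X$.

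It is also coercive. In case (a), $I(u)\ge\frac1p(1-\alpha^+/\lambda_p)[u]_p^p-C[u]_p^q$. In case (b), $|\partial_tF|\le|\alpha|w^{p-1}+\beta w^{q-1}\in L^{p'}(\Omega)$, so $I(u)\ge\frac1p[u]_p^p-C[u]_p$. Thus $I$ has a minimizer $u$. We may take $u\ge0$, because $I(u^+)\le I(u)$.

Take $v$ from (2.1). Since $w>0$ a.e., we have $t^{-q}F(x,tv)\to\beta v^q/q$ a.e. in $\Omega$ as $t\downarrow0$. The convergence is dominated by $|\alpha|v^p+\beta v^q$. Hence $t^{-q}I(tv)\to G_\beta(v)/q<0$, and so $u\neq0$.

In case (b), put $\psi:=(u-w)^+$. From $I'(u)=0$ and the equation for $w$,
$$\mathcal E_p(u,\psi)+\mathcal E_q(u,\psi)=\int_\Omega f(w)\psi\le\mathcal E_p(w,\psi)+\mathcal E_q(w,\psi).$$
By (2.2), $\psi=0$. In both cases, then, $u\le w$, and $I'(u)=0$ is (EV). By Proposition 4.2, $u$ is positive. ∎

## 6. Existence and non-existence of positive solutions

We need one obstruction to existence. The test function comes from [2], and the treatment of equality follows the local argument in [5]. Lemma 4.1 supplies the integrability needed to cancel a singular term.

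**Proposition 6.1.** *Suppose $(\alpha,\beta)\in\mathcal S$ with $\alpha\ge\alpha^*$ and $\beta\ge\lambda_q$. Then $(\alpha,\beta)=(\lambda_p,\lambda_q)$ and (LI) fails.*

*Proof.* Here $\alpha^*<\infty$, so $v:=\phi_q\in X$. Let $u$ be a positive solution, and put
$$U:=u+\varepsilon,\qquad\psi:=v^pU^{1-p},\qquad P_\varepsilon:=|Dv|^p-J_p(Du)D\psi .$$
By Lemma 2.1, $P_\varepsilon\ge0$ and
$$\mathcal E_q(u,\psi)\le\mathcal E_q(v,v^{p-q+1}U^{q-p})=\lambda_q\int_\Omega v^pU^{q-p}.$$
Testing (EV) with $\psi$ therefore gives
$$\int_\Omega f(u)\psi+\iint P_\varepsilon\,d\mu_p\le\alpha^*\int_\Omega v^p+\lambda_q\int_\Omega v^pU^{q-p}.\tag{6.1}$$

Since $v\le1$, we have $u^{p-1}\psi\le1$ and $v^pU^{q-p}\le\psi^\kappa$, where $\kappa=\frac{p-q}{p-1}<1$. Also $f(u)\ge0$ and $P_\varepsilon\ge(J_p(Du)D\psi)^-$. So Lemma 4.1 and (6.1) give
$$\int_\Omega\psi\le C\Big(1+\int_\Omega\psi^\kappa\Big),$$
with $C$ independent of $\varepsilon$. Hence $\int_\Omega\psi$ stays bounded, and $v^pu^{q-p}\in L^1(\Omega)$.

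Monotone convergence in (6.1) now yields
$$(\alpha-\alpha^*)\int_\Omega v^p+(\beta-\lambda_q)\int_\Omega v^pu^{q-p}+\limsup_{\varepsilon\to0}\iint P_\varepsilon\,d\mu_p\le0 .$$
All three terms are nonnegative, so they vanish. Thus $\alpha=\alpha^*$ and $\beta=\lambda_q$.

By Fatou's lemma on $\Omega\times\Omega$ and the equality case of Lemma 2.1, $u$ is a multiple of $\phi_q$. The $q$-terms in (EV) then cancel, so $u$ is a positive eigenfunction of $(-\Delta)^{s_1}_p$ with eigenvalue $\alpha^*$. Hence $\alpha^*=\lambda_p$. ∎

**Proof of Theorem 1.2.** Propositions 5.1 and 5.2(a) give $\mathcal R\subset\mathcal S$.

Suppose (LI) fails. Then $\alpha^*=\lambda_p$, and $\phi_p$ solves (EV) for $(\lambda_p,\lambda_q)$. Proposition 6.1 excludes every other point with $\alpha\ge\lambda_p$ and $\beta\ge\lambda_q$. If $\alpha\le\lambda_p$, $\beta\le\lambda_q$ and $u$ is a positive solution, then
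$$0=H_\alpha(u)+G_\beta(u)\ge(\lambda_p-\alpha)\|u\|_p^p+(\lambda_q-\beta)\|u\|_q^q .$$
This forces $(\alpha,\beta)=(\lambda_p,\lambda_q)$. ∎

**Proof of Proposition 1.4.** We begin with part 2.

- If $\theta\ge\theta^*_+$, Proposition 6.1 excludes $(\lambda+\theta,\lambda)$ for every $\lambda>\lambda_q$.
- If $\theta<\theta^*$, then $(\lambda+\theta,\lambda)\in\mathcal R$ for $\lambda$ slightly above $\lambda_q$.
- If $\theta^*\le\theta<\theta^*_+$, choose $\alpha'\in(\lambda_q+\theta,\alpha^*)$. By (5.1) and Proposition 5.1, $(\alpha',\beta')\in\mathcal S$ for some $\beta'>\lambda_q$. Proposition 5.2(b) gives $(\lambda+\theta,\lambda)\in\mathcal S$ for $\lambda$ slightly above $\lambda_q$.

For part 1, Proposition 4.2 gives $\lambda^*(\theta)\le\Lambda+|\theta|$. If $\theta\ne\theta^*$, then $(\lambda+\theta,\lambda)\in\mathcal R$ for all $\lambda$ strictly between $\lambda_q$ and $\lambda_p-\theta$, which gives the lower bound. For $\theta=\theta^*$ the lower bound follows from part 2 if (LI) holds, and from Theorem 1.2 otherwise.

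Part 3 is immediate from the formula
$$\lambda^*(\theta)=\sup_{(\alpha,\beta)\in\mathcal S}\min\{\alpha-\theta,\beta\}.$$
Here "$\le$" holds by definition. For the converse, let $(\alpha,\beta)\in\mathcal S$ and $\lambda=\min\{\alpha-\theta,\beta\}$. If $\lambda\le\lambda_q$, then $\lambda\le\lambda^*(\theta)$ by part 1. If $\lambda>\lambda_q$, then $(\lambda+\theta,\lambda)\in\mathcal S$ by Proposition 5.2(b). ∎

**Proof of Theorem 1.5.** Part 3 holds by the definition of $\lambda^*$. If $\beta<\lambda^*(\theta)$, there is $t>0$ with $(\alpha+t,\beta+t)\in\mathcal S$. There are three cases.

- If $\beta>\lambda_q$, apply Proposition 5.2(b).
- If $\beta<\lambda_q$ and $\alpha>\lambda_p$, apply Proposition 5.1.
- If $\beta=\lambda_q$ and $\alpha>\lambda_p$, Proposition 6.1 gives $\alpha+t<\alpha^*$. By (5.1), Proposition 5.1 applies again.

This proves parts 1 and 2. ∎

**Proof of Theorem 1.6.** For $\theta\ge\theta^*_+$ we have $\mathcal C(\theta)=(\lambda_q+\theta,\lambda_q)$, so part 2 follows from Proposition 6.1.

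For part 1, write $\mathcal C(\theta)=(\alpha,\beta)$, so that $\alpha>\lambda_p$ and $\beta>\lambda_q$. Take $(\alpha_n,\beta_n)\in\mathcal S$ with positive entries converging to $(\alpha,\beta)$. Let $u_n$ be corresponding positive solutions, and put $t_n:=[u_n]_p$.

Take $v$ from (2.1) and test with $\psi=v^q(u_n+\varepsilon)^{1-q}$. Lemma 2.1 gives $J_q(Du_n)D\psi\le|Dv|^q$, and hence also $J_p(Du_n)D\psi\le|Du_n|^{p-q}|Dv|^q$. Using Hölder's inequality and letting $\varepsilon\to0$, we get
$$-G_{\beta_n}(v)\le t_n^{p-q}[v]_p^q .$$
Thus $\sigma_n:=t_n^{q-p}$ is bounded.

Along a subsequence, $\sigma_n\to\sigma\ge0$, and $w_n:=u_n/t_n$ converges to some $w\ge0$ weakly in $X$, strongly in $L^p(\Omega)$, and a.e. For all $\psi\in X$,
$$\mathcal E_p(w_n,\psi)+\sigma_n\mathcal E_q(w_n,\psi)=\int_\Omega\big(\alpha_nw_n^{p-1}+\sigma_n\beta_nw_n^{q-1}\big)\psi.\tag{6.2}$$
The choice $\psi=w_n$ gives $1\le\alpha\|w\|_p^p+\sigma\beta\|w\|_q^q$ in the limit, so $w\ne0$.

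For $r=p,q$, the functions $J_r(Dw_n)$ are bounded in $L^{r'}(\mu_r)$ and converge a.e. They therefore converge weakly to $J_r(Dw)$, and we may pass to the limit in (6.2). If $\sigma=0$, then $w$ is a nonnegative eigenfunction with eigenvalue $\alpha>\lambda_p$, which is impossible. Hence $\sigma^{-1/(p-q)}w$ solves (EV). It is positive by Proposition 4.2. ∎

**Remark 6.2.** The hypothesis $\lambda^*(\theta)+\theta>\lambda_p$ in Theorem 1.6 cannot be removed. We show this for $p=2$, by a nonlocal version of [4, Theorem 3.2].

Let $u$ be a positive solution with $\alpha\ge\lambda_p$. Put $v=\phi_p$, $U=u+\varepsilon$, $z=v/U$ and $\zeta=(z^{q-1}-\eta)^+$, where $\eta>0$. Both $v\zeta$ and $U\zeta$ are Lipschitz functions of $(u,v)$ vanishing at $(0,0)$, and
$$DU\,D(v\zeta)-Dv\,D(U\zeta)=-U(x)U(y)\,Dz\,D\zeta\le0 .$$
Hence
$$\mathcal E_p(u,v\zeta)\le\mathcal E_p(v,U\zeta)\le\lambda_p\int_\Omega v^qU^{2-q}.$$
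As $\eta\to0$, the Lipschitz constant of $v\zeta$ as a function of $(u,v)$ stays bounded, so $v\zeta\rightharpoonup vz^{q-1}$ in $X$. Now test (EV) with $vz^{q-1}$, use Lemma 2.1 for the $q$-term, and let $\varepsilon\to0$. We obtain
$$(\alpha-\lambda_p)\int_\Omega v^qu^{2-q}+\beta\|v\|_q^q\le[v]_q^q .$$
Thus $\beta\le b:=[\phi_p]_q^q/\|\phi_p\|_q^q$.

Now let $\theta<\lambda_p-b$. Then $\theta<\theta^*\le\theta_+^*$. By Proposition 1.4, the point $\mathcal C(\theta)=(\alpha,\beta)$ satisfies $\alpha\ge\lambda_p$ and $\beta\ge\lambda_p-\theta>b$. Hence $\mathcal C(\theta)\notin\mathcal S$.
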